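\documentclass[pdftex,epjc3]{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Uniform $\alpha$-attractors and a sharp bound on the spectral tilt in brane inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{For superconformal E-models on a Randall--Sundrum brane, the $\alpha$-attractor was previously derived for one exponent and a limited range of the brane tension $\lambda$. We establish it for every exponent and every tension. The predictions are $n_s\simeq1-2/N$ and $r\simeq12\alpha F^2/N^2$, where $F^2$ is the tensor enhancement factor on the plateau, and we give explicit two-sided error bounds. We then consider all potentials $V=U^2$ with log-concave slope $U'$, a class that contains the E-models and the T-models. For any tension they obey $n_s\le1-1.792/(N+1)$, together with a stronger bound at given $r$. Both bounds are saturated at large $N$ by the four-dimensional $\alpha$-Starobinsky model. Here $N$ is the exact number of $e$-folds, and slow roll is used only for the spectra at horizon crossing. With non-stiff reheating and $r<0.034$ we obtain $n_s<0.970$ for the whole class, independently of $\lambda$.}

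\section{Introduction}\label{sec:intro}

Inflation accounts for the flatness and homogeneity of the universe and for the origin of its structure \cite{Guth,Starobinsky}. Its models are tested mainly through the scalar spectral index $n_s$ and the tensor-to-scalar ratio $r$. Current cosmic microwave background data give $n_s=0.9682\pm0.0032$ and $r<0.034$ (95\% C.L.), and adding DESI data moves the index to $0.9728\pm0.0029$ \cite{Balkenhol}. The combination of Planck, ACT and DESI gives $0.9752\pm0.0030$ \cite{ACT}. The shift is tied to a mild tension between the data sets \cite{Ferreira}.

The T-models and E-models predict $n_s\simeq1-2/N$ and $r\simeq12\alpha/N^2$, where $N$ counts the $e$-folds from horizon crossing to the end of inflation \cite{KLR,CKL}. The higher measured values raise the question of how large $n_s$ can be in such models. In general relativity this has been studied numerically for particular families. For monomial T-models the maximum found in Ref.~\cite{Iacconi} is $0.9682$. A recent analytic study \cite{Geometric} writes $V\propto U^2$ and uses the curvature $(\ln U')''$ to compare the slopes and $e$-fold numbers of potentials that share the same $n_s$ and $r$. It works in four dimensions and in the potential slow-roll approximation.

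In the Randall--Sundrum II braneworld \cite{RS}, the Friedmann equation contains a term quadratic in the density \cite{Binetruy}, which changes both the inflaton dynamics and the spectra \cite{MWBH,LMW}. Attractor potentials on the brane were considered in Ref.~\cite{Jaman}, and the simplest T-model was fitted to recent data in Ref.~\cite{Bernal}. Sabir, Ahmed, Gong and Lu \cite{Sabir} showed that the E-model with exponent $n=1$ and height $V_0$ has the high energy attractor $n_s=1-2/N$, $r=18\alpha V_0/(\lambda N^2)$. Their analytic approximation agreed with numerical results for $10\lesssim V_0/\lambda\lesssim10^3$. Other exponents and tensions were treated numerically.

In this paper we remove these restrictions and determine how far the brane can raise $n_s$. We derive the attractor, with error bounds, for all $n\ge1$ and all $\lambda$. We then prove a sharp upper bound on $n_s$ for every potential with $(\ln U')''\le0$. The four-dimensional slow-roll limit of our comparison is of the kind studied in Ref.~\cite{Geometric}, and we do not claim that limit as new. What we add is a comparison that holds at every brane tension and for the exact background evolution, and the resulting bounds on $n_s$.

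The paper is arranged as follows. Section~\ref{sec:brane} collects the equations of brane inflation and compares the exact motion with slow roll. The E-models are solved in Sec.~\ref{sec:E}. The bound on the tilt is proved and compared with observations in Sec.~\ref{sec:bound}. We conclude in Sec.~\ref{sec:concl}.

\section{Brane inflation}\label{sec:brane}

We set the reduced Planck mass to one. On a flat brane without dark radiation,
\begin{equation}\label{eom}
3H^2=\rho\Big(1+\frac{\rho}{2\lambda}\Big),\qquad \ddot\phi+3H\dot\phi+V'=0,
\end{equation}
with $\rho=\dot\phi^2/2+V$. We take $V,V'>0$ and define
\begin{equation}
w=\frac V\lambda,\quad g=1+\frac w2,\quad s=\frac{w}{2+w},\quad \psi=\frac{V}{V'},\quad h=2\psi'.
\end{equation}
General relativity corresponds to $s=0$ and the high energy limit to $s\to1$. Note that $1+w=g(1+s)$ and $1+3w/2=g(1+2s)$.

The slow-roll parameters are $\epsilon=(1+s)/(2g\psi^2)$ and $\eta=(1-h/2)/(g\psi^2)$. To first order $n_s=1-6\epsilon+2\eta$, and the tensor power is $P_t=2H^2F^2/\pi^2$ \cite{MWBH,LMW}. The observables are therefore
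\begin{equation}\label{obs}
1-n_s=\frac{1+3s+h}{g\psi^2},\qquad r=\frac{8F^2(w)}{g^2\psi^2},
\end{equation}
evaluated at the horizon crossing point $\phi_*$. Here, with $x^2=w^2+2w$,
\begin{equation}\label{F}
F^{-2}=\sqrt{1+x^2}-x^2\sinh^{-1}\frac1x=\int_0^1\frac{2u^2\,\dd u}{\sqrt{u^2+x^2}}.
\end{equation}
Throughout, $n_s$ and $r$ mean the expressions (\ref{obs}), as in Ref.~\cite{Sabir}. The background will be treated exactly.

The integral in Eq.~(\ref{F}) shows that $F^2$ increases with $w$ and that $F^2/w$ decreases. It also gives
\begin{equation}\label{Fb}
1+\tfrac32w\le F^2\le\tfrac32(1+w).
\end{equation}
The upper bound follows from $u^2+x^2\le(1+w)^2$. For the lower bound, $u^2+x^2\ge(u+w)^2$ gives $F^{-2}\le\int_0^1\frac{u}{u+w}\,2u\,\dd u$. The function $u/(u+w)$ is concave and the weight $2u\,\dd u$ has mean $2/3$. By Jensen's inequality the integral is at most $(1+3w/2)^{-1}$.

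Slow roll can fail well before inflation ends, for instance when $\alpha$ is small. We therefore distinguish the slow-roll integral
\begin{equation}
L(\phi)=\int_0^\phi g\psi\,\dd\phi
\end{equation}
from the true time $\tau=\ln a$, and introduce
\begin{equation}
\omega=-\frac{\dd L}{\dd\tau},\qquad K=\frac{\dot\phi^2}{2V},\qquad R=(1+K)(1+sK).
\end{equation}
Thus $\omega$ is the ratio of $\dd\phi/\dd\tau$ to its slow-roll value. Equations (\ref{eom}) give $3H^2=gVR$, hence $3K/R=\omega^2/(2g\psi^2)$, and
\begin{equation}\label{epsH}
\epsilon_H\equiv-\frac{\dot H}{H^2}=\frac{\omega^2(1+s+2sK)}{2g\psi^2}
\ \ge\ \frac{3K}{1+K}=-\frac12\frac{\dd\ln\rho}{\dd\tau}.
\end{equation}
Inflation ends at the point $\phi_{\rm e}>0$ where $\epsilon_H$ first reaches one, and $N=\tau_{\rm e}-\tau_*$. By Eq.~(\ref{epsH}), $K\le1/2$ during inflation.

To find the evolution of $\omega=g\psi|\dot\phi|/H$ we use
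\[
\frac{\dd\ln|\dot\phi|}{\dd\tau}=\frac{3}{R\omega}-3,\qquad
\frac{\dd\ln(g\psi)}{\dd\tau}=-\frac{\omega(h+2s)}{2g\psi^2},
\]
together with $3-\epsilon_H=3(1-sK^2)/R$. The result is the exact equation
\begin{equation}\label{omega}
\frac{\dd\omega}{\dd\tau}=(3-\epsilon_H)(1-\omega)-\frac{\omega^2\,[h+s(2-K)]}{2g\psi^2}.
\end{equation}
All our potentials have $h\ge0$, so the last term cannot increase $\omega$ during inflation. Any excess $\omega-1>0$ decays at least as fast as $a^{-2}$, in line with the attractor behaviour found in Ref.~\cite{Guo}. Moreover, the range
\begin{equation}\label{om1}
0<\omega\le1
\end{equation}
is preserved until inflation ends. We impose the usual initial condition that $\omega=1$ at some time during inflation, at or before horizon crossing. Section~\ref{sec:bound} needs only Eq.~(\ref{om1}).

\section{Superconformal E-models}\label{sec:E}

The E-model potentials are \cite{KLR,CKL}
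\begin{equation}
V=V_0\big(1-e^{-\beta\phi}\big)^{2n},\qquad\beta=\sqrt{\frac{2}{3\alpha}},\qquad n\ge1.
\end{equation}
In terms of $y=1/(e^{\beta\phi}-1)$ we have $\psi=1/(2n\beta y)$ and $h=(1+y)/(ny)$.

To compute $L(\phi)$, label the points $\tilde\phi\in(0,\phi)$ by $v\in(0,1)$ through $1-e^{-\beta\tilde\phi}=(1-v)(1-e^{-\beta\phi})$. Then
\[
g(\tilde\phi)=g\,[1-s+s(1-v)^{2n}],\qquad
\psi(\tilde\phi)\,|\dd\tilde\phi|=\frac{(1-v)\,\dd v}{2n\beta^2(y+v)^2}.
\]
One integration by parts gives
\begin{equation}\label{L}
L=\frac{3\alpha gJ}{4ny},\qquad J=\int_0^1\frac{v}{y+v}\,\mu(v)\,\dd v,
\end{equation}
where
\begin{equation}
\mu(v)=1-s+s(2n+1)(1-v)^{2n}
\end{equation}
is a probability density on $(0,1)$. For integer $n$ the integral is elementary:
\begin{align}
J&=1-(1-s)I_0-s(2n+1)I_{2n},\nonumber\\
I_j&=y\Big[(1+y)^j\ln\Big(1+\frac1y\Big)-\sum_{i=1}^j\frac{(1+y)^{j-i}}{i}\Big].\label{Jclosed}
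\end{align}
Since $g\psi^2=L/(2nyJ)$, Eq.~(\ref{obs}) becomes
\begin{equation}\label{exact}
1-n_s=\frac{2J}{L}\big[1+(n+1+3ns)y\big],\qquad r=\frac{12\alpha F^2(w)J^2}{L^2}.
\end{equation}
No expansion in $1/N$, $\alpha$ or $V_0/\lambda$ has been made.

The attractor corresponds to $y\to0$ and $J\to1$. To control the approach to it, define
\begin{equation}
\alpha_{\rm eff}=\alpha F^2(V_0/\lambda),\quad
\delta=\frac{3\alpha_{\rm eff}}{4L},\quad
\ell=\delta\ln\Big(1+\frac1\delta\Big)<1 .
\end{equation}
Let $m=n(1+2s)$. Equations (\ref{L}) and (\ref{Fb}), with $J\le1$, give
\[
my=\frac{3\alpha(1+3w/2)J}{4L}\le\delta .
\]
The density $\mu$ has unit mass and satisfies $\mu\le1+2ns\le m$. Because $y/(y+v)$ decreases with $v$,
\[
1-J=\int_0^1\frac{y\,\mu\,\dd v}{y+v}\le m\int_0^{1/m}\frac{y\,\dd v}{y+v}
=my\ln\Big(1+\frac1{my}\Big)\le\ell .
\]
Also $n+1+3ns\le2m$. The monotonicity of $F^2$ and $F^2/w$ gives
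\[
1\ge\frac{F^2(w)}{F^2(V_0/\lambda)}\ge(1+y)^{-2n}\ge1-2\delta .
\]
Inserting these estimates into Eq.~(\ref{exact}), we obtain, for all $n\ge1$, $\alpha$ and $\lambda$,
\begin{gather}
1-\ell\le\frac{L(1-n_s)}{2}\le1+2\delta,\label{bn}\\
(1-2\delta)(1-\ell)^2\le\frac{L^2r}{12\alpha_{\rm eff}}\le1 .\label{br}
\end{gather}

It remains to relate $L=L(\phi_*)$ to the true $e$-fold number $N=\int\dd L/\omega$. From Eq.~(\ref{L}),
\begin{equation}\label{Jb}
(1+y)J\le1,\qquad yJ\le\int_0^1v\mu\,\dd v=\frac{1-s}{2}+\frac{s}{2n+2}.
\end{equation}
At the end of inflation Eq.~(\ref{epsH}) gives $g\psi^2\le(1+2s)/2$. Therefore
\[
L(\phi_{\rm e})=2nyJg\psi^2\le\frac n2\Big(1-\frac s2\Big)(1+2s)<n,
\]
and $\omega\le1$ implies $N>L-n$.

For the opposite inequality, Eq.~(\ref{Jb}) shows that along the whole trajectory
\[
\frac{L(h+2s)}{2g\psi^2}=(1+y)J+2nsyJ\le B\equiv2+\frac n4 .
\]
Equation (\ref{omega}) then gives $\dd\omega/\dd\tau\ge2(1-\omega)-B\omega^2/L$. Hence $Z=L(\omega^{-2}-1)$ satisfies
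\[
\frac{\dd Z}{\dd\tau}\le\frac{2B}{\omega}-\frac{4L(1-\omega)}{\omega^3}\le\frac2\omega\,(B-Z).
\]
Initially $Z=0$, so $Z\le B$ at all later times, which means $1/\omega\le\sqrt{1+B/L}$. Integrating from $0$ to $L$ gives $N\le\sqrt{L(L+B)}+B\sinh^{-1}\sqrt{L/B}$. Altogether,
\begin{equation}\label{NL}
L-n<N\le L+\frac B2\Big[1+\ln\Big(2+\frac{4L}{B}\Big)\Big].
\end{equation}

Equations (\ref{bn}), (\ref{br}) and (\ref{NL}) are our first result. For each $n$, large $N$ and $\delta\le1$ they give
\begin{equation}\label{attr}
n_s=1-\frac2N,\qquad r=\frac{12\,\alpha F^2(V_0/\lambda)}{N^2},
\end{equation}
with relative errors $O(\ell+\ln N/N)$ in $1-n_s$ and $r$, \emph{uniformly in $\alpha$ and $\lambda$}.

At low energy $\alpha_{\rm eff}\to\alpha$. At high energy $\alpha_{\rm eff}\to3\alpha V_0/(2\lambda)$, which reproduces $r=18\alpha V_0/(\lambda N^2)$ of Ref.~\cite{Sabir}. (The combination is printed there as $2\alpha V_0/3\lambda$, but their formula for $r$ requires the factor $3/2$.) The window $10\lesssim V_0/\lambda\lesssim10^3$ is not a property of the attractor. Its lower end comes from using the high energy limit. Its upper end comes from the growth of $\delta$ at the fixed value $\alpha=0.001$. The attractor holds at any $V_0/\lambda$ provided $\alpha_{\rm eff}\ll N$.

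Away from the attractor point the brane can raise the spectral index. For small $y$ we have $J=1-(1+2ns)y\ln(1/y)+O(y)$ and $Lr=16nyJF^2/g$, so that
\begin{equation}\label{log}
L(1-n_s)=2-\frac{(1+2ns)g}{nF^2}\,\frac{Lr}{8}\ln\frac1{Lr}+O(Lr).
\end{equation}
The prefactor equals $1/n$ in general relativity and $(2n+1)/(3n)$ at high energy. For $n>1$ and fixed small $Lr$, the high energy brane therefore gives the larger $n_s$. We now determine how far such an increase can go.

\section{Bound on the spectral tilt}\label{sec:bound}

Consider any potential that is three times continuously differentiable on $(0,\phi_*]$ and satisfies there
\begin{equation}\label{class}
V=U^2,\qquad U(0)=0,\qquad U'>0,\qquad(\ln U')''\le0 .
\end{equation}
The E-models qualify, since $(\ln U')''=-(n-1)\beta^2y(1+y)$. So do the T-models $U\propto\tanh^n(\beta\phi/2)$ and the monomials $U\propto\phi^n$ with $n\ge1$. Natural inflation, $U\propto\sin(\phi/2f)$, and the hilltops $U\propto1-(1-\phi/\phi_0)^p$ with $p\ge1$ are also included.

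By log-concavity, $U'(\phi-u)/U'(\phi)$ does not decrease with $\phi$ for $u\ge0$. Hence $2\psi=\int_0^\phi U'(\phi-u)\,\dd u/U'(\phi)$ increases, and $h\ge0$ as assumed in Sec.~\ref{sec:brane}.

We construct a function of $\phi$ that equals $L$ for the four-dimensional $n=1$ E-model, also called the $\alpha$-Starobinsky model, and that never grows faster than $L$ in any other case. Let
\begin{equation}\label{D}
\theta=\frac{h-1-s}{1+2s}\ge-1,\qquad D=\frac{2g\psi^2}{1+2s}\,M(\theta),
\end{equation}
where
\begin{equation}
M(\theta)=\begin{cases}
\displaystyle\int_0^1\frac{u\,\dd u}{1+\theta u}=\frac{\theta-\ln(1+\theta)}{\theta^2},&\theta>0,\\[2ex]
\dfrac{1}{2+\theta},&\theta\le0 .
\end{cases}
\end{equation}
The function $M$ is continuous and strictly decreasing. Using $1+3s+h=(1+2s)(2+\theta)$ and $F^2\ge g(1+2s)$, we can write Eq.~(\ref{obs}) as
\begin{equation}\label{obsD}
1-n_s=\frac{q(\theta)}{D},\quad r\ge\frac{16M(\theta)}{D},\quad q(\theta)\equiv2(2+\theta)M(\theta).
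\end{equation}
For the $\alpha$-Starobinsky model $\theta=1/y$ and $D=L$, and the relation for $r$ is an equality.

Write $\partial=\psi\,\dd/\dd\phi$, so that $\dd/\dd L=(g\psi^2)^{-1}\partial$. From the definitions and $h=1-2\psi(\ln U')'$,
\begin{gather*}
\partial\ln g=s,\qquad\partial s=s(1-s),\qquad\partial\ln\psi=\frac h2,\\
\partial h=\frac{h(h-1)}{2}+\Delta,\qquad\Delta=-2\psi^2(\ln U')''\ge0 .
\end{gather*}
Put $\sigma=s/(1+2s)$ and $\nu=s(1-s)/(1+2s)^2$. Then $h/(1+2s)=\theta+1-\sigma$ and $(h-1)/(1+2s)=\theta+\sigma$, and we find
\begin{align*}
\frac{2\,\partial\theta}{1+2s}&=\theta(1+\theta)+\sigma(1-\sigma)+\frac{2\Delta}{(1+2s)^2}-2\nu(1+2\theta),\\
\frac{\dd D}{\dd L}&=\frac{2\,\partial\theta}{1+2s}\,M_\theta+2(1+\theta-2\nu)M,
\end{align*}
where $M_\theta=\dd M/\dd\theta$. Combining the two lines,
\begin{equation}\label{mono}
\frac{\dd D}{\dd L}=A_1+\Big[\sigma(1-\sigma)+\frac{2\Delta}{(1+2s)^2}\Big]M_\theta-2\nu A_2,
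\end{equation}
with
\[
A_1=(1+\theta)(\theta M_\theta+2M),\qquad A_2=(1+2\theta)M_\theta+2M .
\]
For $\theta>0$, differentiating $\theta^2M=\theta-\ln(1+\theta)$ and using the integral form of $M$ gives
\[
A_1=1,\qquad A_2=\int_0^1\frac{u(2-u)}{(1+\theta u)^2}\,\dd u>0 .
\]
For $\theta<0$,
\[
A_1=1+\frac{\theta}{(2+\theta)^2}<1,\qquad A_2=\frac{3}{(2+\theta)^2}>0 .
\]
At $\theta=0$ the same formulas give the one-sided derivatives. Since $M_\theta<0$, $\nu\ge0$ and $0\le\sigma\le1/3$, Eq.~(\ref{mono}) shows that $\dd D/\dd L\le1$. The brane terms and the shape term $\Delta$ all have the same sign. Together with Eq.~(\ref{om1}), this gives
\begin{equation}\label{rate}
\frac{\dd D}{\dd\tau}\ge-1
\end{equation}
on the exact solution.

We also need $D$ at the end of inflation. For $\theta\ge0$ we have $M\le1/2$, and for $\theta\le0$ we have $D=2g\psi^2/(1+3s+h)$. In both cases $D\le2g\psi^2/(1+2s)$. Equation (\ref{epsH}), with $\omega\le1$ and $K\le1/2$, then yields
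\begin{equation}\label{eD}
\epsilon_HD\le1
\end{equation}
throughout inflation. In particular $D(\phi_{\rm e})\le1$. Integrating Eq.~(\ref{rate}), we arrive at
\begin{equation}\label{DN}
D(\phi_*)\le N+1 .
\end{equation}

Next we minimize $q$. It equals $2$ for $\theta\le0$ and tends to $2$ as $\theta\to\infty$. For $\theta>0$ the relation $A_1=1$ gives
\[
q_\theta=\frac{2\,[2+\theta-(1+\theta)(4+\theta)M]}{\theta(1+\theta)},
\]
which has the sign of
\[
\chi(\theta)=\ln(1+\theta)-\frac{\theta(4+3\theta)}{(1+\theta)(4+\theta)} .
\]
Now $\chi(0)=0$, $\chi(\infty)=\infty$ and $\chi_\theta=\theta^2(\theta-2)/[(1+\theta)(4+\theta)]^2$. So $\chi$ has a single positive zero $\theta_c$, and its signs at $3.47$ and $3.48$ place the zero between these values. Thus $q$ decreases on $(0,\theta_c)$ and increases afterwards, with minimum
\begin{equation}
c=\frac{2(2+\theta_c)^2}{(1+\theta_c)(4+\theta_c)}=1.792\ldots
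\end{equation}

Equations (\ref{obsD}) and (\ref{DN}) now give our main result. \emph{For every potential in the class (\ref{class}) and every brane tension,}
\begin{equation}\label{main}
n_s\le1-\frac{c}{N+1}.
\end{equation}
\emph{If in addition $(N+1)r<16M(\theta_c)\approx2.62$, then}
\begin{equation}\label{env}
n_s\le1-\frac{q(\theta_r)}{N+1},\qquad\text{where}\quad16M(\theta_r)=(N+1)r .
\end{equation}
For the second statement, note that $16M(\theta)\le Dr\le(N+1)r$. This forces $\theta\ge\theta_r>\theta_c$, and $q$ is increasing in that range.

The boundary in Eq.~(\ref{env}) is the $n_s$--$r$ curve of the four-dimensional $\alpha$-Starobinsky model with $L=N+1$. The increase found in Eq.~(\ref{log}) can therefore never carry a model past that curve. Both bounds are sharp. Take $n=1$ and $V_0/\lambda\to0$, fix $\theta>0$ at horizon crossing, and let $L=3\alpha\theta^2M(\theta)/4$ grow. Equation (\ref{NL}) gives $N/L\to1$, so $N(1-n_s)\to q(\theta)$ and $Nr\to16M(\theta)$. Neither the constant $c$ nor the curve can be improved.

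One might still hope to raise $n_s$ by using the brane to increase $N$. To examine this we adapt the standard matching of scales \cite{LL,German}. We assume that the mean equation of state during reheating is at most $1/3$ and that no energy is lost to the bulk. We also assume that reheating ends with $g_{\rm re}\ge10.75$ relativistic degrees of freedom and that entropy is conserved afterwards. Then
\[
\rho_{\rm e}a_{\rm e}^4\le\frac{\pi^2}{30}\Big(\frac{43}{11}\Big)^{4/3}g_{\rm re}^{-1/3}(a_0T_0)^4,
\]
whatever the Friedmann equation. At horizon crossing $k=a_*H_*$. To the order of Eq.~(\ref{obs}), the bound (\ref{Fb}) gives
\[
\frac{H_*^4}{\rho_*}=\frac{gH_*^2}{3}\le\frac{F^2H_*^2}{3}=\frac{\pi^2rP_s}{6},
\]
where $P_s$ is the scalar power. With $T_0=2.7255$\,K, $k/a_0=0.05\,{\rm Mpc}^{-1}$ and $P_s=2.1\times10^{-9}$, we obtain
\begin{align}
N-\frac14\ln\frac{\rho_*}{\rho_{\rm e}}&=\ln\frac{a_{\rm e}\rho_{\rm e}^{1/4}}{k}+\frac14\ln\frac{H_*^4}{\rho_*}\nonumber\\
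&<56.13+\frac14\ln\frac{r}{0.034}.\label{match}
\end{align}

The ratio $\rho_*/\rho_{\rm e}$ depends on the model, but it can be eliminated. Define the increasing function
\[
G(D)=\int_1^D\Big[1-\tfrac12\min(1,1/u)\Big]\dd u .
\]
During inflation $\epsilon_H\le\min(1,1/D)$ by Eq.~(\ref{eD}). Equations (\ref{rate}) and (\ref{epsH}) then give
\[
\frac{\dd G}{\dd\tau}\ge-1+\frac{\epsilon_H}{2}\ge-1-\frac14\frac{\dd\ln\rho}{\dd\tau}.
\]
We integrate this to the end of inflation, where $G\le0$, and use Eq.~(\ref{match}). At horizon crossing, either $D\le1$ or
\begin{equation}\label{Dmax}
D-1-\tfrac12\ln D<56.13+\frac14\ln\frac{r}{0.034}.
\end{equation}
Neither the potential nor $\lambda$ appears in this inequality.

For example, $r\le0.034$ gives $D<59.2$. Then $M(\theta)\le Dr/16<0.1258<M(5)$, so $\theta>5$ and $1-n_s>q(5)/59.2>0.0303$. Table~\ref{tab} lists the same steps for smaller $r$.

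\begin{table}[ht]
\centering
\caption{Bounds from Eqs.~(\ref{obsD}) and (\ref{Dmax}). They hold for all potentials in the class (\ref{class}) and all brane tensions, under the reheating assumptions stated in the text.}\label{tab}
\begin{tabular}{ccccc}
\hline
$r\le$ & $D<$ & $\theta>$ & $q>$ & $n_s<$\\
\hline
0.034 & 59.2 & 5 & 1.796 & 0.9697\\
0.010 & 58.9 & 23 & 1.8735 & 0.9682\\
0.003 & 58.6 & 86 & 1.940 & 0.9669\\
0.001 & 58.3 & 268 & 1.972 & 0.9662\\
\hline
\end{tabular}
\end{table}

The table refers to the first-order index (\ref{obs}). Second-order corrections are not included. For attractor potentials they are $O(N^{-2})$ and can reach about $10^{-3}$. The ceiling $0.9697$ lies $1.1\sigma$ below the DESI-combined value of Ref.~\cite{Balkenhol} and $1.8\sigma$ below that of Ref.~\cite{ACT}, so it does not exclude the class. It shows that no choice of brane tension brings these models up to those central values. Read in the other direction, the table says that $n_s\ge0.9682$ requires $r>0.01$.

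\section{Conclusions}\label{sec:concl}

We have established the $\alpha$-attractor of the superconformal E-models on a Randall--Sundrum brane for every exponent $n\ge1$ and every tension. The brane replaces $\alpha$ by $\alpha F^2(V_0/\lambda)$. Departures from the attractor are bounded explicitly in terms of $\alpha_{\rm eff}/N$ and $\ln N/N$, with $N$ the exact number of $e$-folds. This extends the result of Ref.~\cite{Sabir} beyond $n=1$, beyond a finite window of $V_0/\lambda$, and beyond the slow-roll background.

For all potentials whose square root has a log-concave slope, we proved $n_s\le1-1.792/(N+1)$ and the stronger bound (\ref{env}) at given $r$. The extremal case is the four-dimensional $\alpha$-Starobinsky model. With non-stiff reheating and the present limit on $r$, the first-order spectral index is below $0.970$ at every tension.

Within single-field inflation on this brane, a confirmed value well above $0.970$ would therefore require either a non-standard history after inflation, such as stiff reheating, or a potential outside the class (\ref{class}). Polynomial attractors \cite{KL}, for which $\ln U'$ is convex at large field, are an example of the second possibility.

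\end{document}
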